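\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}_n^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\mathcal{E}}
\newcommand{\Vt}{\mathcal{V}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{A short proof of the local and global smoothing rates on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Banerjee and Burdzy on the decay of the expected energy and variance of the smoothing process on the discrete torus. The expected squared Fourier coefficients solve a closed linear system. After a suitable normalization, Nash's argument applies to this system and yields the polynomial factors, and one integration yields the exponential factor. The proof also improves the lower bounds. As complements, we identify the exact exponential rate and show that the smoothing and averaging processes have the same expected energy.
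\end{abstract}

\section{Introduction}

This article concerns the speed at which the smoothing process flattens a point mass on the torus $\T=(\mathbb{Z}/n\mathbb{Z})^d$. In this process every site, at the rings of its own Poisson clock, replaces its value by the mean of the neighboring values. The model and its dual, the potlatch process, were studied in \cite{LS,HL} and are basic examples of linear systems \cite[Ch.~IX]{Lig}. As a model of opinion formation it is also called the asynchronous DeGroot dynamics \cite{EPP}.

For the related averaging process, in which the two endpoints of a ringing edge share their mass equally, Aldous and Lanoue \cite{AL} asked for explicit bounds showing that the profile becomes flat locally sooner than it does globally. Banerjee and Burdzy \cite[Thm.~2.6]{BB} answered this question for the smoothing process on $\T$. They showed that up to time $n^2$ the expected energy decays like $t^{-d/2-1}$ and the expected variance like $t^{-d/2}$, and that afterwards both decay exponentially, at twice the spectral gap of the random walk up to an error $O(n^{-d-4})$. This is the central theorem of \cite{BB}, and the convergence rates given there for the potlatch process on $\T$ and $\mathbb{Z}^d$ are deduced from it.

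The proof in \cite{BB} uses martingales to derive a renewal equation. Its kernel is estimated from both sides, first for $d=1$ and then in higher dimensions. An exponential moment of the kernel is bounded, and all its convolution powers are controlled by an induction. Sau \cite{Sau} later treated the averaging process on $\T$, combining coupled random walks with arguments from \cite{BB}. Eide \cite{Eide} obtained $\ell^2$ asymptotics for the averaging process on $\mathbb{Z}^d$ by singularity analysis of generating functions.

We prove the theorem of Banerjee and Burdzy, in a somewhat stronger form (Theorem \ref{main}), without renewal theory, convolutions or heat kernel estimates. Let $a_k(t)$ be the expected squared modulus of the $k$th Fourier coefficient of the profile. Each $a_k$ decays at its own rate and is fed by a source term. The source is the same for all $k$, and it equals the rate at which the (normalized) expected energy $D$ is lost. Hence the function
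\[
u=\max_{k\ne0}a_k+D
\]
dominates all nonzero modes and solves an equation with no source. Nash's argument, applied to $a_k/u$, determines the order of $D/u$ at all times, and the equation for $u$ then determines $u$. The only estimate needed for the torus is a count of small eigenvalues. We also find the exact exponential rate (Theorem \ref{exact}) and an identity that transfers all these bounds to the averaging process (Proposition \ref{avg}).

The ingredients have earlier sources. That second moments of a linear system satisfy closed equations is classical \cite{LS,Lig}, and such equations are a standard tool for randomized consensus algorithms \cite{FZ}. Our Lemma \ref{ode} is a mode-by-mode form of the renewal equation and the energy identity in \cite[Lemmas 5.2 and 5.7]{BB}. Splitting frequencies to obtain a nonlinear differential inequality is Nash's method \cite{Nash}. Using it with a bound on the Fourier transform in place of a conserved $L^1$ norm is familiar from the Fourier splitting method of Schonbek \cite{Sch}. Nash inequalities were developed for finite Markov chains in \cite{DSC} and applied to the averaging process in \cite{QS}. What we add is the normalization by $u$, which lets a single differential inequality handle both the polynomial and the exponential regime.

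Section \ref{results} contains the definitions and statements. Section \ref{prelim} collects the facts we need about the spectrum of the torus. Theorem \ref{main} is proved in Section \ref{torus}. The two complements, which that proof does not use, are proved in Section \ref{further}.

\section{Model definition and main results}\label{results}

Fix $d\ge1$ and $n\ge3$. Write $x\sim z$ if $x,z\in\T$ are neighbors, and for $y\in\mathbb{R}^{\T}$ put
\[
(\Delta y)_x=\frac1{2d}\sum_{z:\,z\sim x}y_z-y_x .
\]
The smoothing process $Y(t)=(Y_x(t))_{x\in\T}$ is driven by independent rate one Poisson clocks at the sites. A ring at $x$ changes the current state $y$ to $y+(\Delta y)_x\delta_x$. We always start from $Y(0)=\delta_0$. Local and global roughness are measured by the energy and the variance,
\begin{equation}\label{functionals}
\Et(t)=\frac1{4dn^d}\sum_{x\sim z}\bigl(Y_x(t)-Y_z(t)\bigr)^2,
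\qquad
\Vt(t)=\frac1{n^d}\sum_{x}\bigl(Y_x(t)-\overline Y(t)\bigr)^2,
\end{equation}
where the first sum is over ordered pairs of neighbors and $\overline Y(t)=n^{-d}\sum_xY_x(t)$. Let
\[
\gamma=d^{-1}\bigl(1-\cos(2\pi/n)\bigr)
\]
be the spectral gap of the simple random walk on $\T$. Throughout, $c$ and $C$ are positive constants that depend only on $d$ and may change between occurrences, and $A\asymp B$ means $cB\le A\le CB$.

\begin{theorem}\label{main}
There are constants $\alpha_1,\dots,\alpha_4>0$, depending only on $d$, such that for all $n\ge3$ and $t\ge1$,
\begin{align}
\frac{\alpha_1n^{-d}}{t^{\frac d2+1}\wedge n^{d+2}}\,e^{-(2\gamma-\alpha_4n^{-d-4})t}
&\le\E\Et(t)\le
\frac{\alpha_2n^{-d}}{t^{\frac d2+1}\wedge n^{d+2}}\,e^{-(2\gamma-\alpha_3n^{-d-4})t},\label{energy}\\
\frac{\alpha_1n^{-d}}{t^{\frac d2}\wedge n^{d}}\,e^{-(2\gamma-\alpha_4n^{-d-4})t}
&\le\E\Vt(t)\le
\frac{\alpha_2n^{-d}}{t^{\frac d2}\wedge n^{d}}\,e^{-(2\gamma-\alpha_3n^{-d-4})t}.\label{variance}
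\end{align}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Thm.~2.6]{BB}, where $\gamma$ is written $\gamma_1^{(1)}d^{-1}$. That result assumes that $n$ is odd and that $n$ and $t$ are large. Its upper bounds are those above. Its lower bounds are weaker: $\alpha_4$ is replaced by $0$ in \eqref{energy} and by $-\alpha_3$ in \eqref{variance}.
\end{remark}

As noted in \cite[Remark 2.7]{BB}, bounds of this form match up to constants only while $t=O(n^{d+4})$. The next result removes this restriction. For $k\in\T$ let
\[
\lambda_k=\frac1d\sum_{j=1}^d\bigl(1-\cos(2\pi k_j/n)\bigr).
\]

\begin{theorem}\label{exact}
For each $n\ge3$ there is a unique $\mu\in(0,2\gamma)$ such that
\begin{equation}\label{secular}
\frac1{n^d}\sum_{k\ne0}\frac{\lambda_k^2}{2\lambda_k-\mu}=1.
\end{equation}
It satisfies $2\gamma-\mu\asymp n^{-d-4}$, and for all $t\ge1$,
\[
\E\Et(t)\asymp\frac{n^{-d}e^{-\mu t}}{t^{\frac d2+1}\wedge n^{d+2}},
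\qquad
\E\Vt(t)\asymp\frac{n^{-d}e^{-\mu t}}{t^{\frac d2}\wedge n^{d}}.
\]
\end{theorem}

Finally, let $\eta(t)$ be the averaging process on $\T$ started from $\delta_0$: the edges ring independently at rate $1/d$, and a ring replaces the values at both endpoints by their mean. Define $\Et^{\rm av}$ and $\Vt^{\rm av}$ by \eqref{functionals} with $\eta$ in place of $Y$.

\begin{proposition}\label{avg}
For all $t\ge0$,
\[
\E\Et^{\rm av}(t)=\E\Et(t),
\qquad
\E\Vt^{\rm av}(t)=\tfrac12\,\E\Vt(t)+\tfrac12(1-n^{-d})\,\E\Et(t).
\]
Consequently, Theorems \ref{main} and \ref{exact} also hold for the averaging process.
\end{proposition}

Upper bounds of the form \eqref{energy}--\eqref{variance} for the averaging process, with $n^{-d-2}$ in place of $n^{-d-4}$, are due to Sau \cite[Sec.~2.1]{Sau}.

\section{Preliminaries}\label{prelim}

For $k\in\T$ let $\chi_k(x)=e^{-2\pi i\,k\cdot x/n}$ and $\wh y_k=\sum_xy_x\chi_k(x)$. Then $\wh{(\Delta y)}_k=-\lambda_k\wh y_k$. For a function $f$ on the nonzero frequencies we write
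\[
\av f=n^{-d}\sum_{k\ne0}f_k ,
\]
and products inside the brackets are taken pointwise. Since $n^d\Et=-\sum_xY_x(\Delta Y)_x$ and $\lambda_0=0$, Parseval's identity gives
\begin{equation}\label{parseval}
n^d\Vt=\av{|\wh Y|^2},\qquad
n^d\Et=\av{\lambda|\wh Y|^2},\qquad
\sum_x(\Delta Y)_x^2=\av{\lambda^2|\wh Y|^2}.
\end{equation}
The cosines in the definition of $\lambda_k$ sum to zero over $k\in\T$, so
\begin{equation}\label{trace}
\av\lambda=1.
\end{equation}
The minimum of $\lambda_k$ over $k\ne0$ is $\gamma$, and it is attained at $\ee_1=(1,0,\dots,0)$.

Let $|k|$ be the $\ell^\infty$ distance from $k$ to $0$ in $\T$. As $8s^2\le1-\cos(2\pi s)\le2\pi^2s^2$ for $|s|\le1/2$, we have
\[
\frac8d\,\frac{|k|^2}{n^2}\le\lambda_k\le2\pi^2\,\frac{|k|^2}{n^2}.
\]
In particular $\gamma\asymp n^{-2}$. The number of $k\neq0$ with $|k|\le\rho$ is at most $(3\rho)^d$ for every $\rho>0$ (it is zero if $\rho<1$), and at least $\rho^d/2$ for $1\le\rho\le n$. Therefore
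\begin{align}
\av{\one_{\{\lambda\le r\}}}&\le Cr^{d/2}&&\text{for all }r>0,\label{countup}\\
\av{\one_{\{\lambda\le2\pi^2/\tau\}}}&\ge\tfrac12\,\tau^{-d/2}&&\text{for all }1\le\tau\le n^2.\label{countlow}
\end{align}

From now on, $p=d/2+1$. The following lemma is Nash's inequality in frequency variables.

\begin{lemma}\label{nash}
If $0<f_k\le1$ for all $k\ne0$, then
\[
\av f\le C\av{\lambda f}^{1-1/p}
\qquad\text{and}\qquad
\av{\lambda^2f}\ge c\av{\lambda f}^{1+1/p}.
\]
\end{lemma}

\begin{proof}
Let $j\in\{0,1\}$ and $r>0$. Separating the frequencies with $\lambda_k\le r$ from the others and using \eqref{countup}, we get
\[
\av{\lambda^jf}\le Cr^{p+j-1}+r^{-1}\av{\lambda^{j+1}f}.
\]
The choice $r=\av{\lambda^{j+1}f}^{1/(p+j)}$ gives $\av{\lambda^jf}\le C\av{\lambda^{j+1}f}^{1-1/(p+j)}$. The cases $j=0$ and $j=1$ are the two claims.
\end{proof}

\section{Convergence rates for the smoothing process on the torus}\label{torus}

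Define
\[
a_k(t)=\E|\wh Y_k(t)|^2,\qquad V=\av a,\qquad D=\av{\lambda a},\qquad H=\av{\lambda^2a}.
\]
By \eqref{parseval}, $V(t)=n^d\,\E\Vt(t)$ and $D(t)=n^d\,\E\Et(t)$. Since $Y(0)=\delta_0$, we have $a_k(0)=1$ for all $k$, and so $D(0)=1$.

\begin{lemma}\label{ode}
For all $k\in\T$ and $t\ge0$,
\[
a_k'=-2\lambda_ka_k+H,\qquad D'=-H.
\]
\end{lemma}

\begin{proof}
The process stays in $[0,1]^{\T}$ and has bounded jump rate, so the derivative of $a_k$ is the expectation of the generator applied to $|\wh y_k|^2$. A ring at $x$ adds $(\Delta y)_x\chi_k(x)$ to $\wh y_k$. Hence the generator maps $|\wh y_k|^2$ to
\[
\sum_x\Bigl(2\operatorname{Re}\bigl(\overline{\wh y_k}\,(\Delta y)_x\chi_k(x)\bigr)+(\Delta y)_x^2\Bigr)
=-2\lambda_k|\wh y_k|^2+\sum_x(\Delta y)_x^2 .
\]
Taking expectations and using \eqref{parseval} gives the first equation. Together with \eqref{trace}, it implies $D'=-2H+\av\lambda H=-H$.
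\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: normalization.} By Lemma \ref{ode},
\begin{equation}\label{duhamel}
a_k(t)=e^{-2\lambda_kt}+\int_0^te^{-2\lambda_k(t-s)}H(s)\,ds.
\end{equation}
Since $H\ge0$, the right side is a decreasing function of $\lambda_k$. Writing $a_*=a_{\ee_1}$ and using \eqref{trace}, we obtain
\begin{equation}\label{order}
e^{-2\lambda_kt}\le a_k(t)\le a_*(t)\quad(k\ne0),
\qquad 0<D(t)\le a_*(t).
\end{equation}
Put
\[
u=a_*+D,\qquad f_k=a_k/u,\qquad R=D/u=\av{\lambda f}.
\]
The term $H$ cancels in the derivative of $u$, so that
\begin{equation}\label{ueq}
u'=-2\gamma a_*=-2\gamma(1-R)\,u,\qquad u(0)=2.
\end{equation}
In particular $u\le2$, and \eqref{order} gives
\begin{equation}\label{fbounds}
\tfrac12e^{-2\lambda_kt}\le f_k(t)\le1\quad(k\ne0),
\qquad f_{\ee_1}(t)\ge\tfrac12 .
\end{equation}

\emph{Step 2: the polynomial factors.} Let $\tau=\tau(t)=1\vee(t\wedge n^2)$. By Lemma \ref{ode}, \eqref{ueq} and the second inequality of Lemma \ref{nash},
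\[
R'=-\av{\lambda^2f}+2\gamma(1-R)R\le-cR^{1+1/p}+2\gamma R.
\]
Thus $z=R^{-1/p}$ satisfies the linear inequality $z'\ge c-(2\gamma/p)z$. As $z(0)>0$ and $\gamma n^2\le C$,
\[
z(t)\ge c\int_0^te^{-2\gamma s/p}\,ds\ge c\,(t\wedge n^2).
\]
Also $z\ge1$, because $R\le1$. Hence $R\le C\tau^{-p}$.

In the other direction, $\av f\ge c\tau^{-d/2}$. For $t\le n^2$ this follows from \eqref{countlow}, since \eqref{fbounds} gives $f_k\ge\frac12e^{-4\pi^2}$ whenever $\lambda_k\le2\pi^2/\tau$. For $t>n^2$ it follows from $\av f\ge n^{-d}f_{\ee_1}\ge\frac12n^{-d}$.

The first inequality of Lemma \ref{nash} connects these two bounds:
\[
c\tau^{-d/2}\le\av f\le CR^{1-1/p}\le C\tau^{-(p-1)}=C\tau^{-d/2}.
\]
All terms in this chain are therefore comparable. Since $\av f=V/u$, we have shown that for all $t\ge0$,
\begin{equation}\label{poly}
V/u\asymp\tau^{-d/2},\qquad D/u=R\asymp\tau^{-d/2-1}.
\end{equation}

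\emph{Step 3: the exponential factor.} By \eqref{ueq},
\[
u(t)=2\exp\Bigl(-2\gamma t+2\gamma\int_0^tR(s)\,ds\Bigr).
\]
By \eqref{poly}, $cn^{-d-2}\le R(s)\le C(1\vee s)^{-p}+Cn^{-d-2}$. The function $(1\vee s)^{-p}$ is integrable on $(0,\infty)$ and $\gamma\asymp n^{-2}$, so
\[
c\,n^{-d-4}t\le2\gamma\int_0^tR(s)\,ds\le C+Cn^{-d-4}t.
\]
Hence there are $\alpha_3,\alpha_4>0$, depending only on $d$, such that
\begin{equation}\label{expo}
2e^{-(2\gamma-\alpha_4n^{-d-4})t}\le u(t)\le Ce^{-(2\gamma-\alpha_3n^{-d-4})t}.
\end{equation}
For $t\ge1$ we have $\tau=t\wedge n^2$, and multiplying \eqref{poly} by \eqref{expo} gives \eqref{energy} and \eqref{variance}.
\end{proof}

\begin{remark}
The proof explains the correction $n^{-d-4}$ in the exponent. It is the product of the spectral gap, of order $n^{-2}$, and the level $n^{-d-2}$ at which $R$ stops decaying.
\end{remark}

\section{The exact rate and the averaging process}\label{further}

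Equation \eqref{secular} is the usual secular equation for a rank one perturbation of a diagonal matrix \cite{Gol}, here the matrix of the system in Lemma \ref{ode}. The proof below uses the corresponding left eigenvector.

\begin{proof}[Proof of Theorem \ref{exact}]
As a function of $\mu\in[0,2\gamma)$, the left side of \eqref{secular} increases continuously and strictly from $1/2$ to $\infty$. So the root exists and is unique. Let $w_k=\lambda_k^2/(2\lambda_k-\mu)>0$ for $k\ne0$. Then $\av w=1$ and $2\lambda w=\lambda^2+\mu w$, and Lemma \ref{ode} gives
\[
\av{wa}'=-\av{(\lambda^2+\mu w)a}+H=-\mu\av{wa}.
\]
Thus $\av{wa}=e^{-\mu t}$. By \eqref{order}, $n^{-d}w_{\ee_1}a_*\le\av{wa}\le a_*$ and $u/2\le a_*\le u$. Therefore
\begin{equation}\label{sandwich}
\frac{\gamma^2}{2n^d(2\gamma-\mu)}\,u(t)\le e^{-\mu t}\le u(t).
\end{equation}
Comparing \eqref{sandwich} with \eqref{expo} as $t\to\infty$, with $n$ fixed, shows that
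\[
\alpha_4n^{-d-4}\le2\gamma-\mu\le\alpha_3n^{-d-4}.
\]
The coefficient on the left of \eqref{sandwich} is then at least $c$, so $u(t)\asymp e^{-\mu t}$. Now apply \eqref{poly}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{avg}]
Let $b_k(t)=\E|\wh\eta_k(t)|^2$, and let $\ee_j$ be the $j$th coordinate vector. A ring of the edge $\{x,x+\ee_j\}$ adds to $\wh\eta_k$ a number whose squared modulus is
\[
\tfrac12\bigl(1-\cos(2\pi k_j/n)\bigr)(\eta_{x+\ee_j}-\eta_x)^2 .
\]
The law of $\eta(t)$ is invariant under permutations of the coordinate axes. Hence, for every $j$,
\[
\tfrac12\,\E\sum_x\bigl(\eta_{x+\ee_j}(t)-\eta_x(t)\bigr)^2=n^d\,\E\Et^{\rm av}(t)=\av{\lambda b(t)}.
\]
Since edges ring at rate $1/d$, the drift of $\eta$ is $\Delta\eta$. The computation in Lemma \ref{ode} therefore gives
\begin{equation}\label{beq}
b_k'=-2\lambda_kb_k+\lambda_k\av{\lambda b},\qquad b_k(0)=1.
\end{equation}
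The functions $\tilde b_k=(a_k+D)/2$ satisfy $\tilde b_k(0)=1$, $\av{\lambda\tilde b}=D$ and $\tilde b_k'=-\lambda_ka_k=-2\lambda_k\tilde b_k+\lambda_kD$. They solve the linear system \eqref{beq}, so $b=\tilde b$. It follows that $\av{\lambda b}=D$ and $\av b=\frac12V+\frac12(1-n^{-d})D$, which are the two identities. Finally, $\lambda_k\le2$ implies $D\le2V$, so $\E\Vt^{\rm av}(t)\asymp\E\Vt(t)$.
\end{proof}

\end{document}
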